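# Domain-wall bound states in every open odd gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fefferman, Lee-Thorp and Weinstein proved that a small, slowly varying domain wall creates a bound state at a Dirac point of a periodic Schrödinger operator, provided the gap opens at first order. We remove this proviso. Under one smallness condition, *every* open odd gap contains an eigenvalue near its centre, with an error that is small relative to the true width of the gap. We also count the eigenvalues in the whole gap, including near its edges, where the effective Dirac operator can give the wrong number. The amplitude $\varepsilon$ and the width $1/\delta$ of the wall may be independent: the bound state exists when $\varepsilon$ and $\varepsilon^2/\delta$ are small, and it can be absent when $\delta\asymp\varepsilon^2$.

## 1. Introduction

### 1.1 Setting

Let $V,W\in L^\infty(\mathbb R)$ be real, with $V(x+\frac12)=V(x)$ and $W(x+\frac12)=-W(x)$. A *wall* is a real, locally absolutely continuous function $\kappa$ with $\kappa(\pm\infty)=\pm1$ and $\kappa',\ \kappa^2-1\in L^1(\mathbb R)$. For $\varepsilon,\delta>0$ and real $q\in L^1\cap L^\infty$, let
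$$H=-\partial_x^2+V(x)+\varepsilon\kappa(\delta x)W(x)+q(x),\qquad \operatorname{dom}H=H^2(\mathbb R).$$
The operator of [FLW] is the case $\varepsilon=\delta$, $q=0$, which we call the *standard scaling*.

The limiting operators $-\partial_x^2+V\pm\varepsilon W$ are translates of each other. Their common spectrum is the essential spectrum of $H$. For odd $n$, their $n$-th gap
$$G_n=(c_n-d_n,\ c_n+d_n)$$
lies between the $n$-th and $(n+1)$-st eigenvalues with boundary condition $u(x+1)=-u(x)$. It depends on $\varepsilon$, and we call it *open* if $d_n>0$.

At $\varepsilon=0$ each odd gap collapses to a Dirac point $E_n$. There is a solution $\phi_n$ of $-\phi''+V\phi=E_n\phi$ with
$$\phi_n(x+\tfrac12)=\pm i\phi_n(x),\qquad \operatorname{Im}(\overline{\phi_n}\phi_n')=1 \tag{1}$$
(Lemma 4). Writing $\langle\cdot\rangle=\int_0^1\cdot\,dx$, put
$$\nu_n=\tfrac12\langle|\phi_n|^2\rangle,\qquad \vartheta_n=\frac{\langle W\phi_n^2\rangle}{2\nu_n},\qquad p_n=\nu_n|\vartheta_n|.$$
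In the notation of [FLW], $|\lambda_\sharp|=1/\nu_n$ and $|\vartheta_\sharp|=|\vartheta_n|$. Set
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \sigma=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad \tau=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad D_p=J\partial_X+p\kappa(X)\tau .$$
The effective Dirac operator of [FLW] is unitarily equivalent to $\nu_n^{-1}D_{p_n}$. For $p>0$, let $N(p)$ be the number of eigenvalues of $D_p$ in $(-p,p)$. Call $p$ *resonant* if $D_p\zeta=p\zeta$ has a nonzero bounded solution.

### 1.2 Previous results

* **Fefferman, Lee-Thorp and Weinstein** [FLW, Theorem 5.1] use the standard scaling and smooth even $V,W$. They fix $n$ with $\vartheta_n\ne0$. For $\delta<\delta_0(n)$ they construct an eigenvalue $E_n+E^{(2)}\delta^2+o(\delta^2)$, and its eigenfunction up to a relative error $O(\delta)$. Their Remark 5.2 asks what happens when $\vartheta_n=0$, where they observe bound states numerically.
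* **Drouot, Fefferman and Weinstein** [DFW] give the strongest result I know for this model. They drop evenness, but again fix $n$ with $\vartheta_n\neq0$. For fixed $\theta<1$ close to $1$ and small $\delta$, they show that there are exactly $N(p_n)$ eigenvalues with $|E-E_n|\le\theta|\vartheta_n|\delta$, and they expand these to all orders. They explicitly leave out the parts of the gap near its edges.
* **Drouot** [D] and **Gontier** [G] compute the spectral flow of a loop of dislocations, with no smallness assumption. This gives a bound state for some shifts, but not for the prescribed half-period shift.
* For an **abrupt junction**, Korotyaev [K, Theorem 2.2] determines the number of gap eigenvalues when two even potentials are joined at a centre of symmetry. See also [LZ], which treats abrupt junctions near Dirac points as well, and [F].

### 1.3 New results

**Theorem 1 (existence).** *There are $c_0,C>0$, depending only on $V$ and $W$, with the following property. Let $n$ be odd, let $G_n$ be open, and put*
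$$\eta=\frac{\varepsilon\|\kappa'\|_1+\|q\|_1}{n}+\frac{\varepsilon^2\|\kappa^2-1\|_1}{\delta n^2}.$$
*If $\|\kappa\|_\infty\eta\le c_0$, then $H$ has a simple eigenvalue $E\in G_n$, with exponentially decaying eigenfunction, such that*
$$|E-c_n|\le C\|\kappa\|_\infty\,\eta\,d_n .$$

There is no hypothesis on $\vartheta_n$ and no lower bound on $d_n$. The perturbation $q$ may be much larger than the gap. In the standard scaling $\eta=O(\delta/n)$, so one $\delta_0$ serves all gaps at once.

**Theorem 2 (shape and count).** *Take the standard scaling and assume*
$$\int(1+|X|)\big(|\kappa'|+|\kappa^2-1|\big)\,dX<\infty. \tag{2}$$
*There are $\delta_0,C>0$, depending only on $V,W,\kappa$, such that the following hold whenever $n$ is odd, $0<\delta\le\delta_0n$, and $G_n$ is open.*

*(a) Put $\gamma=\nu_nd_n$ and $\Lambda(x)=\exp\big(-\gamma\int_0^x\kappa(\delta x')\,dx'\big)$. There is a real $\psi\in\operatorname{span}(\phi_n,\overline{\phi_n})$ with $\langle\psi^2\rangle=1$ such that the eigenfunction $u$ constructed in Theorem 1, suitably normalized, satisfies*
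$$|u^{(j)}(x)-\Lambda(x)\psi^{(j)}(x)|\le Cn^{j-1}\delta\,e^{-\gamma|x|/2}\quad\text{a.e.},\qquad j=0,1,2 .$$

*(b) The number of eigenvalues of $H$ in the whole gap $G_n$ is:*

* *exactly one if $\vartheta_n=0$, and exactly one for all $n\ge n_0(V,W,\kappa)$;*
* *exactly $N(p_n)$ if $p_n>0$ is not resonant;*
* *between $N(p_n)$ and $N(p_n)+2$ if $p_n$ is resonant.*

*(c) If $p_n$ is resonant and the explicit constant $\Gamma_n$ in (14) is nonzero, the number is exactly $N(p_n)+1$. The additional eigenvalue satisfies $(E-c_n)/d_n\to\operatorname{sgn}\Gamma_n$ as $\delta\to0$.*

Condition (2) is weaker than the decay assumed in [FLW]. The next theorem settles the example in their Remark 5.2 and shows that Theorem 1 is sharp in two respects.

**Theorem 3 (examples and sharpness).** *Let $V=q=0$ and $W=w\cos2\pi x$ with $w>0$.*

*(a) Let $\kappa=\tanh$ and let $\varepsilon=\delta$ be small. Then $G_1$ contains exactly $\lfloor w/4\pi\rfloor+\lceil w/4\pi\rceil$ eigenvalues. Every odd gap with $n\ge3$ has $\vartheta_n=0$ and contains exactly one eigenvalue $E$. For fixed odd $n\geq3$,*
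$$\frac{E-c_n}{d_n}=-\frac{w^2\delta}{8\pi^3n(n^2-1)}+o(\delta),\qquad c_n=n^2\pi^2+\frac{w^2\delta^2}{8\pi^2(n^2-1)}+O(\delta^3).$$

*(b) There are a smooth odd wall $\kappa$, equal to $\operatorname{sgn}X$ for $|X|\ge2$, and a constant $C_*>0$ with the following property. For $\delta=C_*\varepsilon^2$ and all small $\varepsilon$, the gap $G_3$ is open and contains no eigenvalue of $H$.*

By (a), the relative error $O(\delta)$ in Theorem 1 is optimal. By (b), the smallness of $\varepsilon^2/\delta$ cannot be replaced by boundedness.

Part (a) has two further consequences. The expectation $E=E_n+o(d_n)$ in [FLW, Remark 5.2] fails as stated, and becomes true when $E_n$ is replaced by $c_n$. Also, for $w\in4\pi\mathbb N$ the first gap contains an even number of eigenvalues, one more than the Dirac operator has.

The count is left undetermined only when $p_n$ is resonant and $\Gamma_n=0$. I do not reprove the higher-order expansions known for $\vartheta_n\neq0$.

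**Method.** Expanding in $\delta$ produces errors that can exceed the width of the gap. Instead we transform the equation *exactly* into a Dirac system whose mass is fixed by the true gap, plus a small integrable remainder. A barrier argument for the Prüfer angle then works for any mass.

The tools are classical: Floquet theory [MW], Floquet transformations with a slowly varying parameter (as in adiabatic theory [B]), Jost solutions, and the matching of decaying solutions used in [K, G, LZ, F]. The statement about large $n$ is an analogue of theorems of Rofe-Beketov and Zheludev on short-range perturbations of a single periodic potential; see [GS].

## 2. Exact reduction to a Dirac system

Unless stated otherwise, constants in this section depend only on $V$ and $W$. In particular they do not depend on $n$, and we often drop this index.

**Lemma 4.** *For each odd $n$ there is a solution satisfying (1). Moreover $\nu\asymp1/n$, $|\phi|\le C\sqrt\nu$ and $|\phi'|\le Cn\sqrt\nu$.*

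*Proof.* The existence is known [DFW, D]. Translation by $\frac12$ preserves each real antiperiodic eigenspace of $-\partial_x^2+V$ and squares to $-1$ there. So each such eigenspace has dimension two, and its complexification contains an eigenvector $\phi$ of the translation with eigenvalue $\chi\in\{i,-i\}$. As $\phi$ and $\bar\phi$ are independent, conjugating and scaling gives (1).

The bounds need proof only for large $n$. Min–max gives $|E_n-n^2\pi^2|\le\|V\|_\infty$. Write $\phi(0)=r_++r_-$ and $\phi'(0)=in\pi(r_+-r_-)$, and let $r=|r_+|+|r_-|$. Duhamel's formula and Gronwall's inequality give, on $[0,1]$,
$$\tfrac12\big(\phi\pm\phi'/(in\pi)\big)=r_\pm e^{\pm in\pi x}+O(r/n).$$
At $x=\frac12$ this reads $(e^{\pm in\pi/2}-\chi)r_\pm=O(r/n)$. Hence one of $r_\pm$ is $O(r/n)$. By (1), $n\pi(|r_+|^2-|r_-|^2)=1$. Therefore $|\phi|^2$ and $|\phi'/n\pi|^2$ both equal $(1+O(1/n))/(n\pi)$. ∎

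Let $f=(\operatorname{Re}\phi,\operatorname{Im}\phi)^T$. By (1), $f_1f_2'-f_1'f_2=1$, so we may define $y(x)\in\mathbb R^2$ by $u=f\cdot y$, $u'=f'\cdot y$. Variation of constants turns $Hu=Eu$ into
$$y'=\big(\beta\kappa(\delta x)W+\nu q-\lambda\big)By, \tag{3}$$
where
$$B=\nu^{-1}Jff^T,\qquad\beta=\nu\varepsilon,\qquad\lambda=\nu(E-E_n).$$

The matrix $B$ is traceless, and it is bounded uniformly in $n$ by Lemma 4. Since $f(x+\frac12)=\pm Jf(x)$, we have $B(x+\frac12)=JB(x)J^{-1}$. Also
$$2ff^T=|\phi|^2I-\sigma\operatorname{Re}\phi^2+\tau\operatorname{Im}\phi^2,$$
and $\phi^2$ and $W|\phi|^2$ have mean zero. Hence $\langle B\rangle=J$, and $S:=\langle WB\rangle$ is symmetric and traceless with $\|S\|=|\vartheta|$.

We first treat (3) with frozen coefficients. Let $F(x;\lambda,b)=(bW(x)-\lambda)B(x)$. For a periodic function $h$, write $h^\sharp$ for the periodic primitive of $h-\langle h\rangle$ that has mean zero.

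**Lemma 5.** *On a fixed complex neighbourhood of $(\lambda,b)=(0,0)$ there are analytic matrices $P(x;\lambda,b)$ and $A(\lambda,b)$, real for real arguments, such that $P$ is $1$-periodic in $x$ and*
$$\partial_xP=FP-PA,\qquad\langle P\rangle=I,\qquad \|P-I\|+\|A\|\le C(|\lambda|+|b|). \tag{4}$$
*Moreover $A=-\omega J+M$, where $\omega$ is a scalar that is even in $b$, and $M$ is symmetric, traceless and odd in $b$.*

*Proof.* Let $Y'=FY$, $Y(0)=I$. For small parameters $Y$ is close to $I$ on $[0,1]$. Put
$$A_0=\log Y(1),\quad P_0=Ye^{-xA_0},\quad P=P_0\langle P_0\rangle^{-1},\quad A=\langle P_0\rangle A_0\langle P_0\rangle^{-1}.$$
Then (4) holds. Also $\operatorname{tr}A=0$, because $\det Y(1)=1$.

This pair is the only periodic solution of (4). Indeed, another one satisfies $\tilde P(x)e^{x\tilde A}=Y(x)\tilde P(0)$. Taking $x=1$ and logarithms gives $A_0=\tilde P(0)\tilde A\tilde P(0)^{-1}$. Hence $\tilde P=P_0\tilde P(0)$, and averaging gives $\tilde P(0)=\langle P_0\rangle^{-1}$.

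Now $F(x+\frac12;\lambda,b)=JF(x;\lambda,-b)J^{-1}$. So the pair $J^{-1}P(x+\frac12;\lambda,b)J$, $J^{-1}A(\lambda,b)J$ solves (4) at $(\lambda,-b)$. By uniqueness, $A(\lambda,-b)=J^{-1}A(\lambda,b)J$. Symmetric traceless matrices anticommute with $J$, which gives the stated parities. ∎

Cauchy's estimates bound all parameter derivatives uniformly in $n$ and $x$. To first order, (4) gives $P=I+F^\sharp+\dots$. Averaging (4) gives $A=\langle FP\rangle=\langle F\rangle+\langle FF^\sharp\rangle+\dots$. Define $v$ and $S_1$ by
$$vJ=\langle WB\,(WB)^\sharp\rangle,\qquad S_1=-\langle WB\,B^\sharp+B\,(WB)^\sharp\rangle. \tag{5}$$
These are the coefficients of $b^2$ and $\lambda b$ in $A$. By Lemma 5, $v$ is a scalar and $S_1$ is symmetric and traceless. Both $\omega$ and $M/b$ are analytic in $(\lambda,b^2)$, and
$$\omega=\lambda-vb^2+O(\lambda^2+b^4),\qquad M=b\big(S+\lambda S_1+b^2S_2+O(\lambda^2+b^4)\big) \tag{6}$$
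for some uniformly bounded matrix $S_2$.

**Proposition 6.** *Let $G_n$ be open and $\eta\le c_0$. For $E\in\overline{G_n}$ there is a rotation $U$ such that the substitution*
$$y(x)=P\big(x;\lambda,\beta\kappa(\delta x)\big)\,U\,z(\delta x)$$
*turns (3) into*
$$z'(X)=\big[p\,(-J\sin t+\kappa(X)\sigma)+R(X)\big]z(X). \tag{7}$$
*The quantities $U$, $p>0$, $t$ and $R(X)$ (for a.e. $X$) are continuous in $E\in\overline{G_n}$. We have $|t|<\pi/2$ on $G_n$ and $t=\pm\pi/2$ at $E=c\pm d$. For some $\ell\le C\beta$,*
$$p=\frac{\nu d}{\delta}\big(1+O(\ell)\big),\qquad \sin t=\frac{E-c}{d}+O(\ell). \tag{8}$$
*Finally,*
$$\|R(X)\|\le C\Big(\frac{\beta^2}{\delta}|\kappa^2-1|+\beta|\kappa'|+\frac\nu\delta|q(X/\delta)|\Big),\qquad\text{so}\quad \int\|R\|\,dX\le C_1\eta. \tag{9}$$

*Proof.* Since $\kappa$ has a zero, $1\le\|\kappa\|_\infty\le\|\kappa'\|_1$. Hence $\beta\|\kappa\|_\infty\le C\eta$. By min–max, $|\lambda|\le\beta\|W\|_\infty$ on $\overline{G_n}$. So Lemma 5 applies if $c_0$ is small.

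Let $[\lambda_-,\lambda_+]$ correspond to $\overline{G_n}$. On this interval write $\omega=\omega(\lambda,\beta)$ and $\mu=\|M(\lambda,\beta)\|$, and let
$$\ell=\max_{[\lambda_-,\lambda_+]}\big(|\partial_\lambda\omega-1|+\|\partial_\lambda M(\lambda,\beta)\|\big)\le C\beta .$$
The Floquet multipliers of $-\partial_x^2+V+\varepsilon W$ are the eigenvalues of $-e^{A(\lambda,\beta)}$, namely $-\exp(\pm\sqrt{\mu^2-\omega^2})$. Thus $|\omega|<\mu$ inside the gap, and $|\omega|=\mu$ at its ends.

The difference quotients of $\omega\pm\mu$ lie in $[1-\ell,1+\ell]$, so both functions are strictly increasing. It follows that $\omega+\mu$ vanishes at $\lambda_-$ and $\omega-\mu$ vanishes at $\lambda_+$. Therefore
$$\mu+\omega=(\lambda-\lambda_-)(1+O(\ell)),\qquad \mu-\omega=(\lambda_+-\lambda)(1+O(\ell)).$$
Define $p=\mu/\delta$ and $t=\arcsin(\omega/\mu)$. Adding and subtracting the two identities gives $\mu>0$ and (8).

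The matrices $M(\lambda,\beta)/\mu$ form a continuous family of reflections. So there are rotations $U$, continuous in $\lambda$, with $U^{-1}M(\lambda,\beta)U=\mu\sigma$. Substituting into (3) and using (4) gives (7), with
$$URU^{-1}=\frac{\omega(\lambda,\beta)-\omega(\lambda,\beta\kappa)}{\delta}J+\frac{M(\lambda,\beta\kappa)-\kappa M(\lambda,\beta)}{\delta}-\beta\kappa'P^{-1}\partial_bP+\frac{\nu q}{\delta}P^{-1}BP .$$
Here $P,B,q$ are evaluated at $x=X/\delta$. Since $\omega$ and $M/b$ are analytic in $b^2$, the first numerator is $O(\beta^2|\kappa^2-1|)$ and the second is $O(\beta^3|\kappa|\,|\kappa^2-1|)$. This proves (9). ∎

We will also need the leading part of $R$. If $q=0$, then, with constants that may depend on $\|\kappa\|_\infty$,
$$\begin{aligned}R={}&\frac{\beta^2}{\delta}\big(v+O(|\lambda|+\beta^2)\big)(\kappa^2-1)J+U^{-1}\frac{M(\lambda,\beta\kappa)-\kappa M(\lambda,\beta)}{\delta}U\\&-\beta\kappa'\big(U^{-1}(WB)^\sharp(X/\delta)\,U+O(\beta)\big).\end{aligned} \tag{10}$$
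The function $(WB)^\sharp$ is bounded, periodic and of mean zero. By the Riemann–Lebesgue lemma, the integral of $(WB)^\sharp(X/\delta)$ against a fixed $L^1$ function tends to zero as $\delta\to0$. Hence, in the standard scaling, for fixed $n$ and any fixed bounded $\zeta:\mathbb R\to\mathbb R^2$,
$$\int\det(\zeta,R\zeta)\,dX=\delta\nu^2v\int(\kappa^2-1)|\zeta|^2\,dX+o(\delta), \tag{11}$$
uniformly in $E\in\overline{G_n}$.

## 3. The matching angle

Consider (7) for any $p>0$ and $|t|\le\pi/2$. When $R=0$ it is the equation $D_pz=(p\sin t)z$. Put
$$A_\pm=p(-J\sin t\pm\sigma),\quad k=p\cos t,\quad a_\pm=\big(\cos\tfrac t2,\ \pm\sin\tfrac t2\big)^T,\quad Q=p(\kappa-\operatorname{sgn}X)\sigma+R .$$
Then $A_\pm^2=k^2I$ and $A_\pm a_\pm=\mp ka_\pm$.

We seek solutions $z_\pm=e^{\mp kX}h_\pm$ from the Volterra equations
$$h_\pm(X)=a_\pm-\int_X^{\pm\infty}\mathcal K_\pm(|Y-X|)\,Q(Y)h_\pm(Y)\,dY,\qquad \pm X\ge0, \tag{12}$$
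where
$$\mathcal K_\pm(r)=e^{-r(k\pm A_\pm)}=\frac{1+e^{-2kr}}2\,I\mp\frac{1-e^{-2kr}}{2k}A_\pm .$$
For $k=0$ this means $I\mp rA_\pm$. We have $\|\mathcal K_\pm(r)\|\le1+\min(2pr,1/\cos t)$. Suppose that
$$K:=\int\big(1+\min(2p|X|,1/\cos t)\big)\|Q(X)\|\,dX<\infty .$$
Then the Volterra series converges, and
$$h_\pm(\pm\infty)=a_\pm,\qquad \sup_{\pm X\ge0}|h_\pm-a_\pm|\le e^K-1. \tag{13}$$

For large $|X|$ we have $|\kappa-\operatorname{sgn}X|\le|\kappa^2-1|$. So, by (9), $K$ is finite whenever $|t|<\pi/2$. Under (2) and $q=0$ it is finite at $t=\pm\pi/2$ as well.

Extend $z_\pm$ to solutions on $\mathbb R$. Let $\theta_\pm(X)$ be their continuous arguments, normalized by $\theta_\pm(\pm\infty)=\pm t/2$. The *matching angle* is
$$\Theta=\theta_+(0)-\theta_-(0).$$
We write $\Theta(E)$ for the system of Proposition 6, and $\Theta^0_p(t)$ when $R=0$.

**Continuity.** Suppose that $(p,t)$ converges, that $R$ converges a.e., and that the integrands defining $K$ have a common integrable majorant. Dominated convergence in the Volterra series shows that the $h_\pm$ converge pointwise. They are locally equicontinuous and uniformly close to $a_\pm$ near $\pm\infty$, so they converge uniformly on the half-lines. They never vanish, so $\Theta$ converges.

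In particular $\Theta(E)$ is continuous on $G_n$. Under (2) and $q=0$ it is continuous on $\overline{G_n}$.

**Eigenvalues.** For $E\in G_n$, the solutions $u_\pm$ of $Hu=Eu$ obtained from $z_\pm$ decay exponentially at $\pm\infty$. A bounded potential is limit point at both ends, so $u_\pm$ spans the solutions that are square integrable at $\pm\infty$. Hence $E\in G_n$ is an eigenvalue if and only if $\Theta(E)\in\pi\mathbb Z$, and every such eigenvalue is simple.

**Lemma 7.** *Assume (2), $q=0$ and the hypotheses of Proposition 6.*

*(i) The number of eigenvalues of $H$ in $G_n$ equals the number of integers $j$ with $\Theta(c-d)<j\pi<\Theta(c+d)$. The eigenvalue belonging to $j$ solves $\Theta(E)=j\pi$.*

*(ii) The function $\Theta_p^0$ is continuous, odd and strictly increasing on $[-\frac\pi2,\frac\pi2]$. The number $N(p)$ equals the number of integers $j$ with $|j\pi|<\Theta^0_p(\frac\pi2)$. The value $p$ is resonant if and only if $\Theta^0_p(\frac\pi2)\in\pi\mathbb Z$.*

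*Proof.* (i) We have $y_\pm(0)=Tz_\pm(0)$, where $T$ is continuous in $E$ and $\det T>0$. The matrix $T$ acts on angles by an increasing map $\mathbb R\to\mathbb R$ that commutes with translation by $\pi$. Choose this map continuously in $E$, and let $\alpha_\pm$ be the image of $\theta_\pm(0)$. Then $\alpha_+-\alpha_--j\pi$ has the sign of $\Theta-j\pi$ for every $j$.

For $E,E'\in G_n$, the Wronskian identity gives
$$\det\big(y_\pm(0;E),y_\pm(0;E')\big)=(E'-E)\int_0^{\pm\infty}u_\pm(x;E)u_\pm(x;E')\,dx .$$
For $E'$ near $E$ the integral has sign $\pm$. So $\alpha_+-\alpha_-$ is strictly increasing, and (i) follows.

(ii) Monotonicity follows in the same way from $\det(z,\tilde z)'=-p(\sin\tilde t-\sin t)\,z\cdot\tilde z$. This identity also shows that the determinant of two solutions with the same $t$ is constant. Hence $z_\pm$ spans the solutions that are square integrable at $\pm\infty$ when $|t|<\pi/2$. The reflection $(z_1,z_2)\mapsto(z_1,-z_2)$ changes $t$ to $-t$, which gives oddness. The formula for $N(p)$ follows.

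Now let $t=\pi/2$. If $z_+$ and $z_-$ are proportional, they are bounded. Conversely, let $z$ be a nonzero bounded solution, and suppose that the constant $\det(z_\pm,z)$ is nonzero. Then $\det(a_\pm,z)$ has a nonzero limit at $\pm\infty$. So does $A_\pm z$, because $\ker A_\pm=\mathbb Ra_\pm$. Since $z'=A_\pm z+Qz$ on the half-line and $Qz\in L^1$, the solution $z$ is unbounded, a contradiction. Thus $z$ is proportional to both $z_+$ and $z_-$. ∎

## 4. Proof of Theorem 1

The argument $\theta$ of a nonzero solution of (7) satisfies
$$\theta'=p(-\sin t+\kappa\sin2\theta)+r(X),\qquad |r|\le\|R\| .$$
Put $\rho=C_1\eta$, so that $\int\|R\|\le\rho$. Put $s_0=4\|\kappa\|_\infty\rho$, and choose $c_0$ so small that $s_0<1$.

Suppose that $\sin t=s_0$. In the strip $|\theta|\le2\rho$ we have $\kappa\sin2\theta\le s_0$, and hence $\theta'\le\|R\|$, whatever the value of $p$. So $\theta$ increases by at most $\rho$ over any interval on which it stays in the strip. In particular it cannot pass upward from $-2\rho$ to $0$, nor from $0$ to $2\rho$.

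Now $t/2>s_0/2\ge2\rho$. Since $\theta_-(-\infty)=-t/2$, we get $\theta_-<0$ everywhere. Since $\theta_+(+\infty)=t/2$, we get $\theta_+>0$ everywhere. Thus $\Theta>0$. Applying the same argument to $-\theta$ gives $\Theta<0$ when $\sin t=-s_0$.

As $E$ crosses $\overline{G_n}$, $\sin t$ passes continuously from $-1$ to $1$. So there is a compact interval in $G_n$ on which $|\sin t|\le s_0$, with $\sin t=-s_0$ at one end and $\sin t=s_0$ at the other. At some $E$ in this interval $\Theta(E)=0$. This $E$ is an eigenvalue, and by (8),
$$|E-c|/d\le s_0+C\beta\le C\|\kappa\|_\infty\eta.\qquad∎$$

## 5. Proof of Theorem 2

Constants may now depend on $\kappa$. In the standard scaling $\eta\asymp\beta\asymp\delta/n$. By (6) and (9), uniformly on $\overline{G_n}$,
$$p=p_n+O(\delta/n^2),\qquad p_n\le C/n,\qquad \|R\|\le C\eta\,\big(|\kappa'|+|\kappa^2-1|\big).$$

### Part (a)

At the eigenvalue found in Section 4, $\Theta=0$ and $t=O(\eta)$. Compare (12) with the same equation for the same $p$ but with $t=0$ and $R=0$. The latter has the solution
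$$h^0_\pm(X)=\exp\Big(p\int_X^{\pm\infty}(\kappa\mp1)\Big)\mathbf e_1,\qquad\mathbf e_1=(1,0)^T,$$
whose length is bounded above and below.

The vectors $a_\pm$ in the two equations differ by $O(\eta)$. So do the kernels, uniformly in $r$ and $p$, because
$$A_\pm/k=\pm\sigma+O(t),\qquad \sup_{r\ge0}|e^{-2kr}-e^{-2pr}|=O(t^2).$$
Also $\int\|R\|\le C\eta$ and $\int\|Q\|\le C$. Gronwall's inequality therefore gives $h_\pm=h^0_\pm+O(\eta)$ uniformly on the half-lines.

Since $\Theta=0$, the functions $z_\pm/|z_\pm(0)|$ are one and the same solution $z$. It satisfies
$$z(X)=e^{-k|X|}\Big[\exp\Big(-p\int_0^X(\kappa-\operatorname{sgn})\Big)\mathbf e_1+O(\eta)\Big].$$
By (8), both $p$ and $k$ equal $(\gamma/\delta)(1+O(\eta))$. Hence
$$z(\delta x)=\Lambda(x)\mathbf e_1+O(\eta e^{-\gamma|x|/2}).$$

Take $u=\nu^{-1/2}f\cdot PUz$, so that $u'=\nu^{-1/2}f'\cdot PUz$. Take $\psi=\nu^{-1/2}f\cdot U\mathbf e_1$. Then $\langle\psi^2\rangle=1$, because $\langle ff^T\rangle=\nu I$. The cases $j=0,1$ follow from $P=I+O(\eta)$ and Lemma 4. The case $j=2$ follows from
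$$u''-\Lambda\psi''=(V-E_n)(u-\Lambda\psi)+\big(\delta\kappa(\delta x) W+E_n-E\big)u .$$

*Remark.* Fix $n$ with $\vartheta_n\ne0$. Then $c_n=E_n+O(\delta^2)$, $\gamma/\delta=p_n+O(\delta)$ and $M(\lambda,\beta)/\beta=S+O(\delta)$. So $\gamma/\delta$ and $\psi$ may be replaced by quantities independent of $\delta$. If $\kappa'$ is bounded, this recovers $E=E_n+O(\delta^2)$ and the $H^2$ estimate of [FLW].

### Part (b)

By (2), $K\le C(p_n+\delta/n)$ on $\overline{G_n}$. Choose $p_*>0$ and $\delta_0$ so that $K\le\log\frac32$ whenever $p_n\le p_*$ and $\delta\le\delta_0n$. Then (13) gives $|\theta_\pm(0)\mp t/2|\le\pi/6$. Hence
$$\pm\Theta(c\pm d)\in[\pi/6,\,5\pi/6],$$
and Lemma 7 gives exactly one eigenvalue.

The same estimate with $R=0$ shows that each $p\in(0,p_*]$ is non-resonant and has $N(p)=1$. This proves (b) when $p_n\le p_*$, which covers the case $\vartheta_n=0$ and all large $n$.

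Only finitely many $n$ remain, so we may fix one and let $\delta\to0$. The continuity statement in Section 3 gives
$$\Theta(E)-\Theta^0_{p_n}(t(E))\to0\quad\text{uniformly for }E\in\overline{G_n}.$$
In particular $\Theta(c\pm d)\to\pm\Theta^0_{p_n}(\pi/2)$. The remaining assertions of (b) follow from Lemma 7.

### Part (c)

Let $\zeta=(\zeta_1,\zeta_2)^T$ be a nonzero real bounded solution of $D_{p_n}\zeta=p_n\zeta$. With $v$ and $S_1$ from (5), define
$$g=\tfrac12\operatorname{tr}(SS_1),\qquad\Gamma_n=g\int\big(|\zeta|^2-2\kappa\zeta_1\zeta_2\big)\,dX+v\int(1-\kappa^2)|\zeta|^2\,dX. \tag{14}$$
The argument below shows that the first integral converges. We claim that
$$\Theta(c\pm d)=\pm\Theta_{p_n}^0(\pi/2)+\delta\nu^2|\zeta(0)|^{-2}\,\Gamma_n+o(\delta). \tag{15}$$

By (6), $\lambda_\pm=\pm\beta|\vartheta|+O(\delta^2)$. Since $\|M\|^2=\frac12\operatorname{tr}M^2$, we obtain
$$p=p_n\pm\delta\nu^2g+O(\delta^2)\qquad\text{at }E=c\pm d .$$

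Consider the upper edge. There $t=\pi/2$, $k=0$ and $z_\pm=h_\pm$. Let $z_\pm^0$ and $\theta^0_\pm$ be the solutions and angles for $p=p_n$, $R=0$. Put
$$\Delta=(p-p_n)(-J+\kappa\sigma)+R .$$
The unperturbed coefficient matrix is traceless, so $\det(z^0_\pm,z_\pm)'=\det(z^0_\pm,\Delta z_\pm)$. The determinant vanishes at $\pm\infty$. Hence
$$|z^0_\pm(0)|\,|z_\pm(0)|\,\sin\big(\theta_\pm(0)-\theta_\pm^0(0)\big)=-\int_0^{\pm\infty}\det(z^0_\pm,\Delta z_\pm)\,dX. \tag{16}$$

Here $A_\pm^2=0$ and $A_\pm a_\pm=0$. So (12) gives
$$A_\pm z_\pm(X)=-\int_X^{\pm\infty}A_\pm Qz_\pm\,dY,$$
and therefore, for $\pm X\geq0$,
$$|(-J+\kappa\sigma)z_\pm|\le C|\kappa\mp1|+C\Big|\int_X^{\pm\infty}\|Q\|\,dY\Big| .$$
By (2) and Fubini's theorem, the right side has an integrable majorant independent of $\delta$. The same bound holds for $z_\pm^0$, and $\|R\|/\delta$ also has such a majorant. Since $z_\pm\to z_\pm^0$, dominated convergence lets us replace $z_\pm$ by $z^0_\pm$ on the right of (16), with error $o(\delta)$.

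Both $z^0_+$ and $z^0_-$ are multiples of $\zeta$. Subtracting the two identities gives
$$\Theta(c+d)-\Theta^0_{p_n}(\pi/2)=-|\zeta(0)|^{-2}\int\det(\zeta,\Delta\zeta)\,dX+o(\delta).$$
Now use (11) and
$$\det\big(\zeta,(-J+\kappa\sigma)\zeta\big)=-\big(|\zeta|^2-2\kappa\zeta_1\zeta_2\big).$$
This proves (15) at the upper edge.

At the lower edge, $\zeta$ is replaced by $(\zeta_1,-\zeta_2)^T$ and $-J+\kappa\sigma$ by $J+\kappa\sigma$. The last determinant changes sign, and so does the leading term of $p-p_n$. The contribution (11) is unchanged. This proves (15) there too.

By Lemma 7(ii), $\Theta^0_{p_n}(\pi/2)=j\pi$ for some $j\geq1$, and $N(p_n)=2j-1$. If $\Gamma_n\ne0$, (15) shifts both ends of $(-j\pi,j\pi)$ slightly in the same direction. The shifted interval contains exactly $2j$ multiples of $\pi$.

At the additional eigenvalue $\Theta=j\pi\operatorname{sgn}\Gamma_n$. The uniform convergence in (b) and the strict monotonicity of $\Theta^0_{p_n}$ force $\sin t\to\operatorname{sgn}\Gamma_n$. Now (8) completes the proof. ∎

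## 6. Proof of Theorem 3

We use two classical facts about the Mathieu operator $-\partial_x^2+\varepsilon w\cos2\pi x$. All its gaps are open for $\varepsilon>0$ (Ince's theorem; see [MW]). For fixed $n$, $d_n\asymp\varepsilon^n$ as $\varepsilon\to0$ [LK].

### The coefficients

Here $\phi_n=e^{in\pi x}/\sqrt{n\pi}$ and $\nu=1/(2\pi n)$. Put $T_m=\tau\cos2\pi mx+\sigma\sin2\pi mx$. Then
$$B=J+T_n,\qquad WB=w\big(J\cos2\pi x+\tfrac12T_{n+1}+\tfrac12T_{n-1}\big).$$
We have $\sigma\tau=-\tau\sigma=J$ and $\sigma J=-J\sigma=\tau$. For $m\ge1$,
$$T_m^\sharp=\frac{\tau\sin2\pi mx-\sigma\cos2\pi mx}{2\pi m},\qquad T_mT_m^\sharp=\frac{J}{2\pi m}.$$
Products of different frequencies have mean zero, so (5) gives
$$\begin{aligned}n=1:&\qquad S=\frac w2\tau,\quad S_1=-\frac w{2\pi}\tau,\quad v=\frac{w^2}{16\pi};\\ n\ge3:&\qquad S=S_1=0,\quad v=\frac{w^2n}{4\pi(n^2-1)} .\end{aligned}$$
For $n=1$ we get $p_1=w/4\pi$ and $g=-w^2/4\pi$.

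For fixed odd $n\ge3$, use (6) together with $|\lambda|\le C\beta$ and $|\omega|\le\mu$. On $\overline{G_n}$ this gives
$$\mu=O(\beta^3),\quad\lambda=v\beta^2+O(\beta^3),\quad \ell=O(\beta^2),\quad M(\lambda,\beta\kappa)=\kappa^3M(\lambda,\beta)+O(\beta^5). \tag{17}$$

### Part (a), the first gap

For $\kappa=\tanh$ and $R=0$, the first component of (7) solves
$$-z_1''-p(p+1)\operatorname{sech}^2(X)\,z_1=-p^2\cos^2 t\ z_1 .$$
Conversely, $z_1$ determines $z_2$ when $\sin t\neq0$. The operator on the left is the Pöschl–Teller operator. Its eigenvalues are $-(p-i)^2$ for integers $0\le i<p$, and it has a bounded zero-energy solution exactly when $p$ is an integer.

The value $i=0$ gives $t=0$, and each $i\ge1$ gives two values $\pm t$. So $N(p)=2\lceil p\rceil-1$, and non-integer $p$ are not resonant. For non-integer $p_1$, the count now follows from Theorem 2(b).

Let $p_1=j$ be an integer. The Legendre polynomials satisfy
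$$(1-s^2)L_j'=j(L_{j-1}-sL_j),\qquad(1-s^2)L_{j-1}'=j(sL_{j-1}-L_j).$$
So $\zeta=(L_j(\kappa),L_{j-1}(\kappa))^T$ is a bounded solution of $D_j\zeta=j\zeta$. With $s=\tanh X$, orthogonality gives
$$\int(|\zeta|^2-2\kappa\zeta_1\zeta_2)\,dX=\frac1j\int_{-1}^1(L_j'L_{j-1}-L_{j-1}'L_j)\,ds=\frac2j,$$
$$\int(1-\kappa^2)|\zeta|^2\,dX=\frac2{2j+1}+\frac2{2j-1}.$$
Thus
$$\Gamma_1=-\frac{w^2(3j^2-1)}{2\pi j(4j^2-1)}<0 .$$
Theorem 2(c) gives exactly $2j$ eigenvalues, with the additional one near the lower edge.

### Part (a), the higher gaps

Theorem 2(b) gives exactly one eigenvalue. The formula for $c_n$ follows from (17).

At the eigenvalue we have $\Theta=0$, $t=O(\delta)$ and $p=O(\delta^2)$. Also $\mathcal K_\pm(r)=I+O(pr)$. One iteration of (12) gives
$$\theta_\pm(0)=\pm\frac t2-\int_0^{\pm\infty}\det(\mathbf e_1,R\mathbf e_1)\,dX+O(\delta^2).$$
By (11), the equation $\Theta=0$ becomes
$$t=\delta\nu^2v\int(\tanh^2X-1)\,dX+o(\delta)=-\frac{w^2\delta}{8\pi^3n(n^2-1)}+o(\delta).$$
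Since $\ell=O(\delta^2)$, (8) gives the stated formula.

### Part (b)

*Choice of the wall.* Let $\kappa$ be bounded, equal to $\operatorname{sgn}X$ for $|X|\ge2$, and such that $m:=\int(\kappa^2-1)>0$. Define
$$\alpha(X)=\frac{\pi}{2m}\int_{-2}^X(\kappa^2-1),\qquad Z=\int_{-2}^2\big(1+\kappa^3\cos2\alpha\big)\,dX .$$
First take $\kappa=2\operatorname{sgn}X$ for $|X|<1$ and $\kappa=\operatorname{sgn}X$ otherwise. Then $m=6$. The integrand of $Z$ equals $1-8|\sin(\pi X/2)|$ for $|X|<1$ and vanishes elsewhere. So $Z=2-32/\pi<0$.

Mollify this function with a narrow even kernel. By dominated convergence we obtain a smooth odd wall with $m>0$ and $Z<0$. Fix this wall.

*The angle equation.* Take $n=3$ and
$$\delta=\frac{2mv}{\pi}\beta^2=:C_*\varepsilon^2 .$$
Now $\eta$ need not be small. However, the proofs of Proposition 6 and Lemma 7 used $\eta\le c_0$ only to make $\beta\|\kappa\|_\infty$ small, and this holds for small $\varepsilon$. Both results therefore apply.

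By (8), $p=\bar p+O(\varepsilon^2)$, where $\bar p=\nu d_3/\delta\asymp\varepsilon$. Outside $[-2,2]$ we have $Q=0$, so $\theta_\pm(\pm2)=\pm t/2$. On $[-2,2]$, (10) and (17) turn (7) into
$$z'=\Big[\alpha'J+\bar p(-J\sin t+\kappa^3\sigma)-\beta\kappa'U^{-1}(WB)^\sharp(X/\delta)U+O(\varepsilon^2)\Big]z .$$

It follows first that $\theta_-(X)=-t/2+\alpha(X)+O(\varepsilon)$ on $[-2,2]$. Insert this into the equation for $\theta_-$ and integrate. The oscillating term contributes $o(\varepsilon)$ by the Riemann–Lebesgue lemma. For $t=\pm\pi/2$ we obtain
$$\begin{aligned}\theta_-(2)&=-\frac t2+\frac\pi2+\bar p\int_{-2}^2\big(-\sin t+\kappa^3\sin(2\alpha-t)\big)\,dX+o(\varepsilon)\\&=-\frac t2+\frac\pi2\mp\bar pZ+o(\varepsilon).\end{aligned}$$
Therefore
$$\theta_+(2)-\theta_-(2)=\begin{cases}\bar pZ+o(\varepsilon)&\text{at the upper edge},\\-\pi-\bar pZ+o(\varepsilon)&\text{at the lower edge}.\end{cases}$$

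Since $Z<0$, both values lie in $(-\pi,0)$ for small $\varepsilon$. Two solutions that are independent at one point are independent everywhere, so $\theta_+(X)-\theta_-(X)$ stays in $(-\pi,0)$ for all $X$. Hence $\Theta(c\pm d)\in(-\pi,0)$. By Lemma 7(i), $G_3$ contains no eigenvalue. ∎
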